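\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rmk}{{\scshape Remark:~}}

\begin{document}

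\title[A uniform open image theorem]{A uniform open image theorem for abelian varieties with bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 14K15}

\begin{abstract}
\noindent
Let $A/K$ be an absolutely simple, principally polarized abelian $g$-fold over a number field. Suppose $A$ has primes of potential toric dimension one, and let $\sigma\geq 2$ bound the ratio of the height of $A$ to the normalized logarithmic norm of their product. We show that the Galois group of the $\ell$-torsion contains $\Sp_{2g}(\Z/\ell)$ once $\ell>c(g)(\sigma\log\sigma)^g$. If the corresponding ratio for primes of all positive toric dimensions is bounded and the height is large, then we prove the Mumford--Tate conjecture for $A$, with a uniform lower bound for the $\ell$-adic image.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\C$ be a number field, and let $A/K$ be a principally polarized abelian $g$-fold which is simple over $\Kbar$. We write $A_\ell$ for its $\ell$-torsion, $G_\ell\leq\GSp_{2g}(\Z/\ell)$ for the Galois group of $K(A_\ell)/K$, and $M$ for its Mumford--Tate group. When the $\Kbar$-endomorphism ring is $\Z$, work of Serre \cite{S} and Pink \cite{Pi} shows that $G_\ell$ is the full group for almost all $\ell$, provided $g$ avoids a sparse set. Hall \cite{H} reached the same conclusion in every dimension under the hypothesis

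\medskip
\quad (T) : \ $A$ has potential toric dimension one at some prime of $K$.
\medskip

\noindent
Gajda and Hindry \cite{GH} allowed any toric dimension $t\geq 1$, apart from two infinite families of pairs $(g,t)$.

These theorems leave two questions. The first is how large $\ell$ must be. Following Serre, one hopes for a bound which depends only on $g$ and $K$, whereas the bounds in \cite{BiL} and \cite{Zy} grow with the height of $A$ and with the norm of an auxiliary prime. The second is what happens for the excluded pairs and for larger endomorphism rings, where the Galois image should be compared with $M$. We address both by measuring how much bad reduction $A$ has.

Let $h(A)$ be the maximum of $1$ and the stable Faltings height of $A$. The {\it weight} of a finite set $P$ of primes of $K$ is
$$ w(P)=\frac{1}{[K:\Q]}\sum_{\p\in P}\log N\p. $$
Let $P_A$ be the set of primes where $A$ has positive potential toric dimension, and let $P_A^1$ be the subset where this dimension is one. We define two Szpiro ratios
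$$ \sigma(A/K)=\frac{h(A)}{w(P_A)},\qquad \sigma_1(A/K)=\frac{h(A)}{w(P_A^1)}. $$
Hypothesis (T) says exactly that $\sigma_1(A/K)$ is finite. Our main theorem shows that this ratio alone controls the exceptional primes.

\begin{theorem}\label{thm::main}
There is a constant $c(g)$ with the following property. If $\sigma\geq 2$ is a real number with $\sigma_1(A/K)\leq\sigma$, then $G_\ell$ contains $\Sp_{2g}(\Z/\ell)$ for every prime
$$ \ell>c(g)\,(\sigma\log\sigma)^g. $$
If such an $\ell$ is unramified in $K$, then $G_\ell=\GSp_{2g}(\Z/\ell)$.
\end{theorem}

Every abelian variety is isogenous over a finite extension to a principally polarized one, so this contains Hall's theorem. Under (T) one can always take $\sigma=2[K:\Q]\,h(A)$, which gives a bound free of auxiliary primes. When the ratio stays bounded, the result depends neither on the height nor on the field.

Our second theorem places no condition on the toric dimensions or on the endomorphism ring of the simple variety $A$.

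\begin{theorem}\label{thm::any}
Given $g$, a prime $\ell$, and $s>0$, there is an integer $C$ with the following property. If $\sigma(A/K)\leq s$ and $h(A)\geq C$, then the image of $\Gal(\Kbar/K)$ on the Tate module $T_\ell A$ contains every element of $M^\der(\Z_\ell)$ congruent to $1$ modulo $\ell^C$. Moreover, $A$ satisfies the Mumford--Tate conjecture, and if $M=\GSp_{2g}$, then $G_{\ell'}=\GSp_{2g}(\Z/\ell')$ for almost all primes $\ell'$.
\end{theorem}

Together the theorems give a uniform adelic statement.

\begin{corollary}\label{cor::adelic}
If $A/K$ satisfies $\sigma_1(A/K)\leq s$, then the index of the image of $\Gal(\Kbar/K)$ in $\GSp_{2g}(\widehat\Z)$ is bounded in terms of $g$, $s$, and $[K:\Q]$.
\end{corollary}

For example, let $f\in\Z[x]$ be monic of degree $n\geq 5$, with Galois group $S_n$ and coefficients bounded by $H\geq 2$. The Jacobian of $y^2=f(x)$ is absolutely simple \cite{Za} and has height $O_n(\log H)$. It has toric dimension one at each odd prime which divides the discriminant of $f$ exactly once. If the product of these primes is at least $H^\epsilon$, then its adelic index is bounded in terms of $n$ and $\epsilon$.

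One would like to drop the ratio from Corollary~\ref{cor::adelic}, and to prove the Mumford--Tate conjecture from a single bad prime of any toric dimension. We do neither. However, the generalized Szpiro conjecture (see \cite{Hi}) predicts that $\sigma(A/K)$ is bounded in terms of $g$ and $K$ when $A$ is semistable and $P_A$ is non-empty. By our results, that conjecture implies the following for fixed $g$ and $K$: the adelic index is bounded as $A$ ranges over those varieties whose conductor is squarefree and non-trivial, and the Mumford--Tate conjecture holds for all but finitely many semistable $A$.

For $g=1$, the link between the Szpiro ratio and uniformity goes back to Frey \cite{Fr} and Hindry--Silverman \cite{HS}; see also Mochizuki \cite{Mo}. For recent uniformity results on torsion points in higher dimension, see \cite{LY} and \cite{GG}.

In section~\ref{sec::proof} we deduce Theorem~\ref{thm::main} from a bound on how often the torus of a bad fiber can lift along an isogeny. As in \cite{H}, the last step is the classification of groups generated by transvections, but we need neither Faltings' finiteness theorem nor tame inertia at $\ell$. The bound is proved in section~\ref{sec::tori}. It is a non-archimedean analogue of the period theorem of Masser--W\"ustholz \cite{MW} and Gaudron--R\'emond \cite{GR}, and we use Bost's slope method \cite{B}. Section~\ref{sec::any} contains the proofs of Theorem~\ref{thm::any} and Corollary~\ref{cor::adelic}. There we apply Runge's method (cf.~\cite{BP}, \cite{Le}) in an $\ell$-adic tower, and we pass to a limit of Galois images in the spirit of Cadoret--Tamagawa \cite{CT}.

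\subsection{Notation}

The symbols $\kappa_1,\kappa_2,\ldots$ denote positive constants which depend only on $g$. If $A$ is semistable of toric dimension one at $\p$, then $c_\p$ is the order of the geometric component group of its N\'eron model at $\p$. For a set $P$ of such primes we put
$$ \nu(P)=\frac{1}{[K:\Q]}\sum_{\p\in P}c_\p\log N\p. $$
Base change multiplies $c_\p$ by the ramification index. Hence $\nu(P)$ is unchanged if we replace $K$ by a finite extension and $P$ by the set of primes above it.

\section{Proof of Main Theorem}\label{sec::proof}

Replacing $K$ by $K(A_{12})$ can only shrink $G_\ell$, and it multiplies $\sigma_1$ by a factor bounded in terms of $g$. So in proving that $G_\ell$ contains $\Sp_{2g}(\Z/\ell)$ we may assume $A$ is semistable. We fix a prime $\ell\geq 5$ and write $V=A_\ell$ and $h=h(A)$. The following result is proved in section~\ref{sec::tori}.

\begin{proposition}\label{prop::lift}
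Suppose $A/K$ is semistable, and let $\phi:B\to A$ be an isogeny of degree $D$ over $K$. Let $P\subset P_A^1$ be a set of primes at which $\phi$ induces an isomorphism between the tori of the special fibers. Then
$$ \nu(P)\leq\kappa_1\,D^{-1/g}\,(h+\log D). $$
\end{proposition}

Let $\p\in P_A^1$, and let $\PP$ be a prime of $K(A_\ell)$ above $\p$. Over an unramified extension $F$ of $K_\p$ we have Raynaud's uniformization $A^{\rm an}=\cG^{\rm an}/q^{\Z}$, where $\cG$ is an extension of an abelian scheme over $\cO_F$ by $\Gm$ (see \cite{BL}). The $\ell$-torsion of $\Gm$ gives a line $V_\PP\leq V$. Recall that a {\it transvection} is a unipotent element $\gamma$ for which $(\gamma-1)V$ is a line; we call this line its {\it center}.

\begin{lemma}\label{lemma::transv}
If $\ell\nmid c_\p$, then $G_\ell$ contains a transvection with center $V_\PP$. This holds also when $\p$ divides $\ell$.
\end{lemma}

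\begin{proof}
Let $\varpi\in\Gm(F)$ be a uniformizer. As in \cite{R}, we write $q=q_0\varpi^{c_\p}$ with $q_0\in\cG(\cO_F)$, after inverting $q$ if necessary. Then $V$ is generated by the hyperplane $\cG_\ell$ and the class of $q_0^{1/\ell}\varpi^{c_\p/\ell}$. The field $F'=F(\cG_\ell,q_0^{1/\ell})$ contains $\mu_\ell$. It is generated by the $\ell$-torsion of the $1$-motive over $\cO_F$ defined by $q_0$, which is a finite flat group scheme. Any automorphism over $F'$ which moves $\varpi^{1/\ell}$ acts as a transvection with center $V_\PP$, so it suffices to show $\varpi^{1/\ell}\notin F'$.

If $\p\nmid\ell$, this holds because $F'/F$ is unramified. Otherwise, let $e$ be the ramification index of $F/\Q_\ell$. By \cite[Th\'eor\`eme A]{Fo}, the breaks of $F'/F$ in the upper numbering are at most $e\ell/(\ell-1)-1$. On the other hand, $F(\mu_\ell,\varpi^{1/\ell})/F$ has a break at $e\ell/(\ell-1)$.
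\end{proof}

Let $R\leq G_\ell\cap\Sp(V)$ be the subgroup generated by the transvections in $G_\ell$.

\begin{lemma}\label{lemma::irred}
If $V$ is a reducible $R$-module, then $\ell^{1/g}\leq 3\kappa_1\sigma_1(A/K)(1+\log\ell)$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop::lift} applied to the identity gives $\nu(P_A^1)\leq\kappa_1h$. Hence the primes $\p\in P_A^1$ with $\ell\mid c_\p$ have total weight at most $\kappa_1h/\ell$. Let $Q$ be the set of primes of $K(A_\ell)$ above the remaining primes of $P_A^1$, so that
$$ w(P_A^1)\leq\nu(Q)+\kappa_1h/\ell. $$

Let $H\leq V$ be a hyperplane. Over $K(A_\ell)$, multiplication by $\ell$ factors as $A\to A/H\to A$, and the second map $\phi$ has degree $\ell$. If $V_\PP\leq H$, then the first map induces the quotient $\Gm\to\Gm/\mu_\ell$ on the tori at $\PP$, so $\phi$ induces an isomorphism. By the proposition,
$$ \nu(\{\PP\in Q: V_\PP\leq H\})\leq\kappa_1\ell^{-1/g}(h+\log\ell). $$

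Now suppose $W\neq 0,V$ is an $R$-submodule. A symplectic transvection which preserves $W$ has its center in $W$ or in $W^\perp$. By Lemma~\ref{lemma::transv}, the lines $V_\PP$ for $\PP\in Q$ therefore lie in the union of two hyperplanes. Thus
$$ w(P_A^1)\leq 2\kappa_1\ell^{-1/g}(h+\log\ell)+\kappa_1h/\ell\leq 3\kappa_1\ell^{-1/g}h\,(1+\log\ell). \qedhere $$
\end{proof}

If $c(g)$ is large enough and $\ell>c(g)(\sigma\log\sigma)^g$, then the inequality of the lemma fails, so $R$ acts irreducibly. An irreducible subgroup of $\Sp(V)$ generated by transvections is all of $\Sp(V)$ by \cite{ZS}, which proves the first assertion of Theorem~\ref{thm::main}. The second follows because the similitude character is the cyclotomic character, which is surjective when $\ell$ is unramified in the original field $K$.

\medskip
\rmk Some dependence on the ratio is unavoidable when $K$ is arbitrary. Suppose $A/K$ is semistable and $\ell$ is prime to $P_A^1$, and let $K'=K(A_\ell)$. The ramification indices over $P_A^1$ are at most $\ell$, so $\sigma_1(A/K')\leq\ell\,\sigma_1(A/K)$, while $G_\ell$ becomes trivial over $K'$. Thus the exponent $g$ cannot be replaced by a number less than $1$. We do not know the best exponent for $g>1$.

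\section{Lifting of Tori}\label{sec::tori}

In this section we prove Proposition~\ref{prop::lift}. We form a Wronskian of the sections of a large power of the polarization of $B$, and we show that it is very small at each prime of $P$.

The statement is invariant under extension of $K$. We may therefore assume that the tori are split and that the polarization of $A$ comes from a symmetric line bundle over $K$, rigidified at the origin. Let $\cL$ be its pullback to $B$. We let $v$ run over the primes of $K$ and the embeddings $K\to\C$, and we normalize $|\cdot|_\p$ so that a uniformizer has absolute value $1/N\p$. We give $\cL$ its canonical metrics and write $\|f\|_v$ for the supremum norm of a section.

Let $n$ be a multiple of $4$ and let $r=\dim H^0(B,\cL^n)=Dn^g$. Error terms refer to $n\to\infty$ with everything else fixed. The canonical metrics are semipositive and give $B$ height zero. So the arithmetic Hilbert--Samuel formula \cite[Theorem 1.7]{Zh} and Minkowski's theorem yield a basis $f_1,\ldots,f_r$ of $H^0(B,\cL^n)$ with
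\begin{equation}\label{eq::basis}
\sum_v\sum_i\log\|f_i\|_v\leq o(nr).
\end{equation}

\begin{lemma}\label{lemma::zero}
A non-zero section of $\cL^n$ vanishes at the origin to order less than $J$, for some integer $J\leq\kappa_2\,nD^{1/g}$.
\end{lemma}

\begin{proof}
Suppose the order exceeds $gt$, for an integer $t\geq 0$. We apply Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph} in the projectively normal embedding given by $\cL^4$, where translations are represented by quadratic forms. It gives an abelian subvariety $B'\neq B$ over $\Kbar$, of codimension $k$ say, such that
$$ \binom{t+k}{k}\deg_{\cL^4}B'\leq(n/2)^k\deg_{\cL^4}B. $$
Since $B$ is absolutely simple, $B'=0$. Hence $t^g\leq(g!)^2(2n)^gD$.
\end{proof}

Let $\Omega$ be the cotangent space of $B$ at the origin. The N\'eron model and the Riemann forms of $\cL$ make it a hermitian vector bundle over $\cO_K$. We give $\Sym^j\Omega$ the quotient metric from $\Omega^{\otimes j}$, and we normalize arithmetic degrees by $[K:\Q]$.

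Filter $H^0(B,\cL^n)$ by the order of vanishing at the origin. Taking leading terms identifies the $j$th graded piece with a subspace $F_j\leq\Sym^j\Omega$, of dimension $r_j$ say, and $F_j=0$ for $j\geq J$. Let
$$ \Delta\in\bigotimes_{j<J}\det F_j $$
be the image of $f_1\wedge\cdots\wedge f_r$. It is non-zero.

\begin{lemma}\label{lemma::lower}
We have $\frac{1}{[K:\Q]}\sum_v\log\|\Delta\|_v\geq-\kappa_3\,rJ\,(h+\log D)$.
\end{lemma}

\begin{proof}
We use two standard slope inequalities (see \cite{B}, \cite{Gr}, and \cite{GR}). The cotangent space $\Omega_A$ of the principally polarized variety $A$ satisfies $\hat\mu_{\max}(\Omega_A)\leq\kappa_4h$, and
$$ \hat\mu_{\max}(\Sym^j\Omega)\leq j\,(\hat\mu_{\max}(\Omega)+\kappa_4). $$
The map $\phi^*:\Omega_A\to\Omega$ is an isometry at the infinite places, and its cokernel on N\'eron lattices is killed by $D$. Hence $\hat\mu_{\max}(\Omega)\leq\kappa_4h+\log D$, and so $\widehat{\deg}\,F_j\leq\kappa_3\,r_jJ(h+\log D)$. The left side of the lemma equals $-\sum_j\widehat{\deg}\,F_j$.
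\end{proof}

To bound $\|\Delta\|_v$ from above, choose $v$-adic local coordinates at the origin whose differentials are an orthonormal basis of $\Omega$. Choose also a local generator of $\cL^n$ of norm one at the origin. In the monomial basis, and up to a factor of absolute value one, the coordinates of $\Delta$ are the minors
\begin{equation}\label{eq::minor}
\det\big(\text{coefficient of the monomial $\alpha$ in $f_i$}\big)_{\alpha\in I,\ 1\leq i\leq r},
\end{equation}
where $I$ consists of $r_j$ monomials of degree $j$ for each $j<J$. Indeed, these matrices become block triangular in a basis adapted to the filtration. We put
$$ \delta_v=\log\|\Delta\|_v-\sum_i\log\|f_i\|_v. $$

\begin{lemma}\label{lemma::trivial}
If $v$ is finite, then $\delta_v\leq 0$. If $v$ is infinite, then $\delta_v\leq\pi gnr/2+o(nr)$.
\end{lemma}

\begin{proof}
At a finite place, the canonical metric on the formal group of the N\'eron model comes from the cubical extension of $\cL$ to the identity component. So in integral coordinates the Taylor coefficients of $f_i$ have absolute value at most $\|f_i\|_v$.

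At an infinite place, $f_i$ corresponds to a theta function on the tangent space which is bounded by $\|f_i\|_v\exp(\pi n\|z\|^2/2)$. Cauchy's inequality on the unit polydisc bounds its coefficients by $\|f_i\|_v\exp(\pi gn/2)$. There are at most $J^{gr}$ minors, each with $r!$ terms, and $\log(J^{gr}r!)=o(nr)$.
\end{proof}

The hypothesis on the tori enters only in the next lemma.

\begin{lemma}\label{lemma::gain}
If $\p\in P$, then $\delta_\p\leq-\kappa_5\,nrD^{2/g}c_\p\log N\p+o(nr)$.
\end{lemma}

\begin{proof}
Write $\lambda=c_\p\log N\p$. We recall the uniformization of the polarization of $A$ (see \cite{BL} and \cite[Section 4]{Gu}). Let $\rho$ be the real-valued homomorphism on $\cG^{\rm an}$ which vanishes on integral points and equals $\log|z|$ on $\Gm$. The pullback of our line bundle to $\cG^{\rm an}$ comes from a line bundle on the abelian quotient of $\cG$ which has an integral model. The canonical metric is the model metric multiplied by
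$$ \exp(-\rho^2/2\lambda-b\rho) $$
for some real number $b$.

We pull this description back to the Raynaud extension $\cG_B$ of $B$. Since $\phi$ is an isomorphism on tori, $\rho$ still restricts to $\log|z|$ for a coordinate $z$ on the torus of $\cG_B$. Over the residue disc of the origin of its abelian quotient, $\cG_B$ is a trivial $\Gm$-torsor. We thus obtain coordinates $(z,y)$, with $z\in\Gm^{\rm an}$ and $y$ in the open unit polydisc of dimension $g-1$, such that $\rho=\log|z|$ and $(z-1,y)$ are integral coordinates on the formal group of $B$.

In an integral trivialization, a section $f$ of $\cL^n$ becomes a series
$$ f=\sum_{k\in\Z}\sum_\beta a_{k\beta}(f)\,z^ky^\beta,\qquad |f(z,y)|\leq\|f\|_\p\exp(n\rho^2/2\lambda+nb\rho). $$
Cauchy's inequality at $\rho=\lambda(k-nb)/n$ gives
\begin{equation}\label{eq::cauchy}
|a_{k\beta}(f)|\leq\|f\|_\p\exp\big(-\lambda(k-nb)^2/2n\big).
\end{equation}

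The coefficient of $(z-1)^uy^\beta$ in $f$ is $\sum_k\binom{k}{u}a_{k\beta}(f)$. Fix a minor \eqref{eq::minor}, and let $m_\beta$ be the number of monomials in $I$ whose $y$-part is $y^\beta$. By multilinearity, the minor is a convergent sum of integer multiples of determinants $\det(a_{k\beta}(f_i))$, in each of which every $\beta$ occurs with $m_\beta$ distinct integers $k$. For any $m$ distinct integers $k$ we have $\sum(k-nb)^2\geq(m^3-m)/12$. By \eqref{eq::cauchy}, the logarithm of the absolute value of the minor is therefore at most
$$ \sum_i\log\|f_i\|_\p-\frac{\lambda}{24n}\sum_\beta(m_\beta^3-m_\beta). $$
Finally, $\sum_\beta m_\beta=r$ and at most $J^{g-1}$ of the $m_\beta$ are non-zero. Convexity and Lemma~\ref{lemma::zero} give
$$ \sum_\beta m_\beta^3\geq r^3/J^{2g-2}\geq\kappa_2^{2-2g}\,rn^2D^{2/g}. \qedhere $$
\end{proof}

We now add the bounds of Lemmas~\ref{lemma::trivial} and~\ref{lemma::gain} to \eqref{eq::basis} and compare with Lemma~\ref{lemma::lower}. Dividing by $nr$ and letting $n\to\infty$, we obtain
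$$ \kappa_5D^{2/g}\,\nu(P)\leq\kappa_2\kappa_3D^{1/g}(h+\log D)+\pi g/2. $$
This proves Proposition~\ref{prop::lift}.

\section{Arbitrary Toric Dimension}\label{sec::any}

We fix $g$, $\ell$, and $s$, and regard all number fields as subfields of $\Qbar\subset\C$. For a $\Q$-group $L$ acting on the rational span of a lattice, we write $L[\ell^a]$ for the principal congruence subgroup of level $\ell^a$ in $L(\Z_\ell)$.

Suppose the first assertion of Theorem~\ref{thm::any} is false. Then there are $A_i/K_i$ with heights $h_i\geq i$, ratios $\sigma(A_i/K_i)\leq s$, and Mumford--Tate groups $M_i$, such that the Galois image $\Gamma_i$ on $T_\ell A_i$ does not contain $M_i^\der[\ell^i]$. We will pass to subsequences without changing the labels.

At the cost of enlarging $s$, we may assume the $12$-torsion of $A_i$ is defined over $K_i$. Then $A_i$ gives a $K_i$-point $x_i$ of the fine moduli space of level $12$. Choose a minimal closed subset $Y$ over $\Qbar$ which contains infinitely many $x_i$, and keep only those points. Then $Y$ is irreducible, of dimension $d\geq 1$ because $h_i\to\infty$. Moreover, the sequence is {\it generic}: each proper closed subset of $Y$ contains only finitely many of its terms.

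Let $X$ be a smooth projective resolution of the closure of $Y$ in a toroidal compactification \cite{FC}, chosen so that the preimage $Z$ of the boundary is a strict normal crossings divisor. We regard the $x_i$ as points of $U=X-Z$. The universal abelian scheme over $U$ extends to a semi-abelian scheme over $X$, whose toric part is non-trivial exactly along $Z$. The Hodge bundle is big on $X$, and the associated height of $x_i$ is $O(h_i)$ (see \cite[V.4]{FC}). By genericity, for every ample divisor $H$ on $X$ we therefore have
\begin{equation}\label{eq::height}
h_H(x_i)=O(h_i).
\end{equation}

We may adjoin a fixed number field to all the $K_i$, provided we discard the primes above a fixed finite set of rational primes which contains those ramified in that field. This can only shrink $\Gamma_i$. It changes weights by $O(1)$, and it preserves intersection multiplicities at the remaining primes. In this way we assume that $X$, the components of $Z$, and the semi-abelian scheme are defined over a number field $K_0\subset K_i$ and have good models at all primes under consideration.

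\begin{lemma}\label{lemma::divisor}
After blowing up $X$ inside $Z$ and passing to a subsequence, there are a component $Z_0$ of $Z$, an integer $m\geq 1$, a real number $\eta>0$, and sets $P_i$ of primes of $K_i$ with $w(P_i)\geq\eta h_i$, such that at each prime of $P_i$ the point $x_i$ meets $Z_0$ with multiplicity $m$ and meets no other component of $Z$.
\end{lemma}

\begin{proof}
The primes at which $x_i$ meets $Z$ have weight at least $h_i/s-O(1)$. Counted with intersection multiplicities, they have weight $O(h_i)$ by \eqref{eq::height}. So for a suitable constant $m_0$ and all large $i$, those with multiplicity at most $m_0$ have weight at least $h_i/2s$. By the pigeonhole principle, we may pass to a subsequence and to sets of primes of weight $\gg h_i$ on which the multiplicity along each component of $Z$ is constant.

If two components have multiplicities $m_1\geq m_2>0$, we blow up their intersection. Their strict transforms then have multiplicities $m_1-m_2$ and $0$, and the exceptional divisor has multiplicity $m_2$. The total has dropped, so repeating this step finitely many times, each time with the pigeonhole principle, leaves a single component.
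\end{proof}

Let $T$ be the first integral homology group of the fiber over a very general point of $U(\C)$, and let $M_U$ be its Mumford--Tate group. Let $\Pi\leq\Pi^{\rm ar}\leq\GL(T\otimes\Z_\ell)$ be the images of the fundamental groups of $U_{\Qbar}$ and $U_{K_0}$. By Deligne's theorem on absolute Hodge cycles \cite{D}, an open subgroup of $\Pi^{\rm ar}$ lies in $M_U(\Q_\ell)$. By \cite[Theorem 1]{A}, the connected algebraic monodromy group $L$ of $U$ is a normal $\Q$-subgroup of $M_U^\der$. The local monodromy $\tau$ about $Z_0$ is unipotent and non-trivial, so $N=\log\tau$ is a non-zero rational nilpotent element of $\Lie\,L$.

Transport along a path to $x_i$ gives inclusions $M_i\leq M_U$ and $\Gamma_i\leq\Pi^{\rm ar}$. By a diagonal argument, we may assume there is a closed subgroup $\Gamma\leq\Pi^{\rm ar}$ such that, for each $j$, the groups $\Gamma_i$ and $\Gamma$ agree modulo $\ell^j$ for all large $i$.

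\begin{lemma}\label{lemma::simple}
The group $M_U^\der$ is almost $\Q$-simple. In particular, it equals $L$.
\end{lemma}

\begin{proof}
Let $\mathfrak{l}$ be a $\Q$-simple factor of its Lie algebra in which $N$ has non-zero component. This component is nilpotent and projects non-trivially to every real simple factor of $\mathfrak{l}$, so none of them is compact. Hence the Hodge cocharacter is non-trivial on every complex simple factor of $\mathfrak{l}$.

Since $A_i$ is simple, $M_U$ acts irreducibly on $T\otimes\Q$. Thus $\mathfrak{l}$ acts non-trivially on each irreducible constituent of $T\otimes\C$. Such a constituent is a tensor product over the complex simple factors, and the Hodge cocharacter has at most two weights on it. So the cocharacter is non-trivial on at most one of the factors which act non-trivially there, and that factor belongs to $\mathfrak{l}$. Every factor acts non-trivially on some constituent, so the cocharacter is trivial on all $\Q$-simple factors other than $\mathfrak{l}$. By minimality of the Mumford--Tate group there are no such factors.
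\end{proof}

The next lemma is where Runge's method is used.

\begin{lemma}\label{lemma::runge}
The set of $\gamma\in\Pi$ with $\gamma\tau^m\gamma^{-1}\in\Gamma$ has positive Haar measure.
\end{lemma}

\begin{proof}
Let $\theta_j$ be the measure of the set of $\gamma$ satisfying this condition modulo $\ell^j$. These sets decrease to the set in the lemma, so it suffices to bound $\theta_j$ from below independently of $j$. Choose a divisor $H$ on $X$ such that $H$ and $H+Z_0$ are very ample. By \eqref{eq::height} there is a constant $b>0$ with $h_H(x_i)\leq bh_i$. Fix an integer $u>b/\eta$. We claim that
\begin{equation}\label{eq::theta}
\theta_j\geq\frac{(H^d)}{d\,u\,(1+u)^{d-1}\,(H^{d-1}\cdot Z_0)}.
\end{equation}

Fix $j$, and let $\pi:X_j\to X$ be the normalization of $X$ in the connected Galois cover of $U_{\Qbar}$ whose group is $\Pi$ modulo $\ell^j$. By Abhyankar's lemma, the irreducible components of $\pi^{-1}(Z_0)$ are pairwise disjoint. They are permuted transitively, and their inertia groups are generated by the conjugates of $\tau$. Call a component {\it special} if the $m$th powers of its inertia group lie in $\Gamma$ modulo $\ell^j$. The proportion of special components is $\theta_j$. Let $E$ be the part of $\pi^*Z_0$ supported on them. It is an effective Cartier divisor, it agrees with $\pi^*Z_0$ near its support, and $\pi_*E=\theta_j(\deg\pi)Z_0$.

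Lift $x_i$ to $y_i\in X_j(\Qbar)$ using the chosen path. For this paragraph we adjoin to the $K_i$ a fixed number field over which the cover, its automorphisms, its level structure, and the components above $Z_0$ are defined. We also discard the primes above finitely many rational primes. At a prime above $P_i$, the point $y_i$ meets one component of $\pi^{-1}(Z_0)$. \'Etale locally there, the cover is obtained by extracting a root of an equation for $Z_0$, and this equation has valuation $m$ at $x_i$. So the inertia group of the prime in $K_i(y_i)/K_i$ consists of the $m$th powers of the inertia group of the component. It lies in $\Gamma_i$ modulo $\ell^j$, so the component is special once $i$ is large. Local heights for an effective divisor are bounded below, and we conclude that
\begin{equation}\label{eq::E}
h_E(y_i)\geq m\,w(P_i)-O(1)\geq\eta h_i-O(1).
\end{equation}
Here the implied constants depend on $j$, but $\eta$ does not.

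We next count the sections of $k\pi^*H$ which vanish along $kuE$. For $0\leq a<ku$, the sections vanishing along $aE$, modulo those vanishing along $(a+1)E$, embed in $H^0(E,\pi^*(kH-aZ_0))$. Multiplication by the pullback of a general section of $a(H+Z_0)+(ku-a)H$ embeds this space in $H^0(E,k(1+u)\pi^*H)$. So as $k\to\infty$, vanishing along $kuE$ imposes at most
$$ \theta_j(\deg\pi)\,u(1+u)^{d-1}(H^{d-1}\cdot Z_0)\,\frac{k^d}{(d-1)!}+o(k^d) $$
conditions on a space of dimension $(\deg\pi)(H^d)k^d/d!+o(k^d)$.

If \eqref{eq::theta} fails, then some positive multiple of $\pi^*H-uE$ has a non-zero section. By genericity this section does not vanish at $y_i$ for large $i$, so $u\,h_E(y_i)\leq h_H(x_i)+O(1)$. With \eqref{eq::E} this gives $u\eta h_i\leq bh_i+O(1)$, which is impossible because $u\eta>b$ and $h_i\to\infty$.
\end{proof}

Every open subgroup of $\Pi\cap L(\Q_\ell)$ is Zariski dense in $L$. Hence a subset of $\Pi$ of positive measure is Zariski dense in some component $L\gamma_0$ of the algebraic monodromy group, where we may take $\gamma_0$ to be rational. By Lemma~\ref{lemma::runge}, the Lie algebra of $\Gamma$ thus contains all $L$-conjugates of $\gamma_0N\gamma_0^{-1}$. These span a non-zero ideal of $\Lie\,L$ defined over $\Q$, which is all of $\Lie\,L$ by Lemma~\ref{lemma::simple}. Therefore $\Gamma$ contains $L[\ell^a]$ for some $a\geq 2$. It remains to pass from $\Gamma$ back to the $\Gamma_i$.

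\begin{lemma}\label{lemma::frattini}
There is an open subgroup $\Lambda\leq L(\Z_\ell)$ which lies in $\Gamma_i$ for all large $i$.
\end{lemma}

\begin{proof}
Increase $a$ so that every element of $\Pi^{\rm ar}$ congruent to $1$ modulo $\ell^a$ lies in $M_U(\Q_\ell)$. Let $\Lambda$ be the closure of the commutator subgroup of $L[\ell^a]$. It is open because $L$ is semisimple. It is a finitely generated pro-$\ell$ group, so its Frattini subgroup contains $L[\ell^j]$ for some $j\geq a$.

For large $i$, each element of $L[\ell^a]$ is congruent modulo $\ell^j$ to an element of $\Gamma_i\cap M_U(\Q_\ell)$. Commutators of such elements lie in $M_U^\der=L$. So each element of $\Lambda$ is congruent modulo $\ell^j$ to an element of $\Gamma_i\cap L(\Z_\ell)$, which must itself lie in $\Lambda$. Thus $\Gamma_i\cap\Lambda$ surjects onto the Frattini quotient of $\Lambda$, and hence equals $\Lambda$.
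\end{proof}

Since $M_i^\der\leq L$, the group $\Gamma_i$ contains $M_i^\der[\ell^i]$ for large $i$. This contradiction proves the first assertion of Theorem~\ref{thm::any}.

For $A$ as in the theorem, the connected $\ell$-adic monodromy group lies in $M_{\Q_\ell}$ by \cite{D}, and we have shown that it contains $M^\der_{\Q_\ell}$. The two groups have the same connected center by \cite[Theorem 1.3.1]{V}, so they are equal. The Mumford--Tate conjecture then holds for every prime by \cite[Theorem 4.3]{LP}. By \cite[Theorem A]{CM}, the $\ell'$-adic image contains the commutator subgroup of $M(\Z_{\ell'})$ for almost all $\ell'$. Together with the surjectivity of the cyclotomic character, this gives the last assertion.

\begin{proof}[Proof of Corollary~\ref{cor::adelic}]
Here {\it bounded} means bounded in terms of $g$, $s$, and $[K:\Q]$. Let $\Gamma'$ be the intersection of the adelic image with $\Sp_{2g}(\widehat\Z)$. The image of the cyclotomic character has index at most $[K:\Q]$, so it suffices to bound the index of $\Gamma'$.

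For $\ell\geq 5$ the group $\Sp_{2g}(\Z/\ell)$ is perfect, and no proper closed subgroup of $\Sp_{2g}(\Z_\ell)$ surjects onto it \cite{S}. Since $\Gamma'$ contains all commutators of the image, Theorem~\ref{thm::main} gives a bounded $\ell_0\geq 5$ such that $\Gamma'$ surjects onto $\Sp_{2g}(\Z_\ell)$ for $\ell>\ell_0$. In particular $M=\GSp_{2g}$, and by \cite{LP} the image of $\Gamma'$ in each $\Sp_{2g}(\Z_\ell)$ is open.

For $\ell\leq\ell_0$ this image has bounded index. If $h(A)$ is large, this follows from Theorem~\ref{thm::any} by taking commutators, because $\sigma(A/K)\leq\sigma_1(A/K)$. The remaining $A$ have bounded height and degree, so they fall into finitely many $\Qbar$-isomorphism classes. Each such $A$ becomes isomorphic to a fixed representative of its class over a field of bounded degree, so the index is again bounded.

For $\ell>\ell_0$, the only simple quotient of $\Sp_{2g}(\Z_\ell)$ is $\PSp_{2g}(\Z/\ell)$, and this group is too large to be a subquotient of $\Sp_{2g}(\Z_{\ell'})$ for any $\ell'<\ell$. By Goursat's lemma and induction, $\Gamma'$ is the product of $\prod_{\ell>\ell_0}\Sp_{2g}(\Z_\ell)$ and its image in $\prod_{\ell\leq\ell_0}\Sp_{2g}(\Z_\ell)$. In the latter image, the elements congruent to $1$ modulo every $\ell\leq\ell_0$ form a pronilpotent subgroup of bounded index. This subgroup is the product of its projections, and each of these has bounded index.
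\end{proof}

\begin{thebibliography}{XXX}

\bibitem[A]{A} Y.~Andr\'e, ``Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part,'' Compositio Math.~82 (1992), 1--24.

\bibitem[BP]{BP} Yu.~Bilu, P.~Parent, ``Serre's uniformity problem in the split Cartan case,'' Ann.~of Math.~173 (2011), 569--584.

\bibitem[BiL]{BiL} M.~Bisatt, D.~Lombardo, ``Explicit open image theorems for abelian varieties with trivial endomorphism ring,'' arXiv:1508.01293.

\bibitem[BL]{BL} S.~Bosch, W.~L\"utkebohmert, ``Degenerating abelian varieties,'' Topology 30 (1991), 653--698.

\bibitem[B]{B} J.-B.~Bost, ``P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres,'' S\'eminaire Bourbaki 795, Ast\'erisque 237 (1996), 115--161.

\bibitem[CM]{CM} A.~Cadoret, B.~Moonen, ``Integral and adelic aspects of the Mumford--Tate conjecture,'' J.~Inst.~Math.~Jussieu 19 (2020), 869--890.

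\bibitem[CT]{CT} A.~Cadoret, A.~Tamagawa, ``A uniform open image theorem for $\ell$-adic representations, I,'' Duke Math.~J.~161 (2012), 2605--2634.

\bibitem[D]{D} P.~Deligne, ``Hodge cycles on abelian varieties,'' Lecture Notes in Math.~900, Springer, 1982, 9--100.

\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai, {\it Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem[Fo]{Fo} J.-M.~Fontaine, ``Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$,'' Invent.~Math.~81 (1985), 515--538.

\bibitem[Fr]{Fr} G.~Frey, ``Links between solutions of $A-B=C$ and elliptic curves,'' Lecture Notes in Math.~1380, Springer, 1989, 31--62.

\bibitem[GH]{GH} W.~Gajda, M.~Hindry, ``Remarks on a theorem of Pink in presence of bad reduction,'' arXiv:2307.10140.

\bibitem[GG]{GG} Z.~Gao, K.~Gu, ``Uniformity in rational torsion and small points on abelian varieties,'' arXiv:2608.22285.

\bibitem[GR]{GR} \'E.~Gaudron, G.~R\'emond, ``Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies,'' Comment.~Math.~Helv.~89 (2014), 343--403.

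\bibitem[Gr]{Gr} P.~Graftieaux, ``Formal groups and the isogeny theorem,'' Duke Math.~J.~106 (2001), 81--121.

\bibitem[Gu]{Gu} W.~Gubler, ``Non-archimedean canonical measures on abelian varieties,'' Compositio Math.~146 (2010), 683--730.

\bibitem[H]{H} C.~Hall, ``An open-image theorem for a general class of abelian varieties,'' with an appendix by E.~Kowalski, Bull.~Lond.~Math.~Soc.~43 (2011), 703--711.

\bibitem[Hi]{Hi} M.~Hindry, ``Why is it difficult to compute the Mordell--Weil group?,'' in {\it Diophantine Geometry}, Ed.~Norm., Pisa, 2007, 197--219.

\bibitem[HS]{HS} M.~Hindry, J.H.~Silverman, ``The canonical height and integral points on elliptic curves,'' Invent.~Math.~93 (1988), 419--450.

\bibitem[LP]{LP} M.~Larsen, R.~Pink, ``Abelian varieties, $\ell$-adic representations, and $\ell$-independence,'' Math.~Ann.~302 (1995), 561--579.

\bibitem[Le]{Le} A.~Levin, ``Variations on a theme of Runge: effective determination of integral points on certain varieties,'' J.~Th\'eor.~Nombres Bordeaux 20 (2008), 385--417.

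\bibitem[LY]{LY} N.~Looper, J.W.~Yap, ``Uniform boundedness of small points on abelian varieties over function fields,'' arXiv:2603.23396.

\bibitem[MW]{MW} D.~Masser, G.~W\"ustholz, ``Periods and minimal abelian subvarieties,'' Ann.~of Math.~137 (1993), 407--458.

\bibitem[Mo]{Mo} S.~Mochizuki, ``Arithmetic elliptic curves in general position,'' Math.~J.~Okayama Univ.~52 (2010), 1--28.

\bibitem[Ph]{Ph} P.~Philippon, ``Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs,'' Bull.~Soc.~Math.~France 114 (1986), 355--383.

\bibitem[Pi]{Pi} R.~Pink, ``$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture,'' J.~Reine Angew.~Math.~495 (1998), 187--237.

\bibitem[R]{R} M.~Raynaud, ``1-motifs et monodromie g\'eom\'etrique,'' Ast\'erisque 223 (1994), 295--319.

\bibitem[S]{S} J.-P.~Serre, Lettre \`a Marie-France Vign\'eras du 10/2/1986, {\it Collected Papers}, Vol.~4.

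\bibitem[V]{V} A.~Vasiu, ``Some cases of the Mumford--Tate conjecture and Shimura varieties,'' Indiana Univ.~Math.~J.~57 (2008), 1--75.

\bibitem[ZS]{ZS} A.E.~Zalesski\u\i, V.N.~Sere\v zkin, ``Linear groups generated by transvections,'' Math.~USSR Izvestija 10 (1976), 25--46.

\bibitem[Za]{Za} Y.G.~Zarhin, ``Hyperelliptic Jacobians without complex multiplication,'' Math.~Res.~Lett.~7 (2000), 123--132.

\bibitem[Zh]{Zh} S.~Zhang, ``Small points and adelic metrics,'' J.~Algebraic Geom.~4 (1995), 281--300.

\bibitem[Zy]{Zy} D.~Zywina, ``An effective open image theorem for abelian varieties,'' arXiv:1910.14171.

\end{thebibliography}

\end{document}
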